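\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bdd}{\textup{RS-BDD}$(d)$}
\newcommand{\mss}{\textup{MSS}$(d)$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title{NP-Hardness of Reed-Solomon Decoding:\\ A Short Proof via Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic question about Reed-Solomon codes is how far below the covering radius \emph{Bounded Distance Decoding} stays NP-hard. For length $N$ and dimension $K$, Gandikota, Ghazi and Grigorescu proved hardness at radius $N-K-d$ for $d\le c\frac{\log N}{\log\log N}$, and for $d\le c\log N$ under quasipolynomial-time reductions. Wan and Zhang recently reached $d=\lfloor N^{\alpha}\rfloor$ for $\alpha<1/2$, using the Weil bound.

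We give a short, elementary proof of the theorem of Gandikota, Ghazi and Grigorescu. It yields deterministic NP-hardness for every $1\le d\le N^{1-\eps}$, with the same dimension and over fields of size $2^{\poly(N)}$.

Like the earlier proofs, ours passes through \emph{Moments Subset Sum}. It stores a Subset Sum instance in the last moment instead of the first. Each number $a$ is replaced by the roots of $x^d-a$ and $x^d-2a$, translated to a center of their own. Completeness and soundness are then read off one binomial expansion.
\end{abstract}

\section{Introduction}

Reed-Solomon codes can be decoded efficiently from a moderate number of errors, while decoding from very many errors is NP-hard. The known hardness proofs become much more involved once the number of errors drops even slightly below the covering radius. This paper gives a reduction that stays simple at any distance up to $N^{1-\eps}$ below that radius.

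Let $\F$ be a finite field and let $\mathcal D\subseteq\F$ have $N$ elements. The Reed-Solomon code $RS_{\mathcal D,K}$ consists of the vectors $(g(\alpha))_{\alpha\in\mathcal D}$ with $g\in\F[x]$ and $\deg g<K$. Guruswami and Sudan \cite{GS99} decode it in polynomial time from up to $N-\sqrt{NK}$ errors. By interpolation, every word lies within Hamming distance $N-K$ of the code. Guruswami and Vardy \cite{GV05} proved that it is NP-hard to tell whether a word lies within distance $N-K-1$, and asked about smaller radii. We use the parametrization of Gandikota, Ghazi and Grigorescu \cite{GGG18}.

\begin{itemize}
\item[] {\bf Problem} \emph{Reed-Solomon Bounded Distance Decoding with gap $d$} (\bdd)
\item[] {\bf Input} A field $\F$, a set $\mathcal D\subseteq\F$ of size $N$, a word $y\in\F^{\mathcal D}$, and a dimension $K<N$
\item[] {\bf Goal} Determine whether $y$ is within distance $N-K-d$ of $RS_{\mathcal D,K}$
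\end{itemize}

In the language of Polynomial Reconstruction, one asks whether the graph of some polynomial of degree less than $K$ contains $K+d$ of the points $(\alpha,y_\alpha)$.

\subsection{Contributions}

The main theorem of \cite{GGG18} concerns $K=N/2-d+1$ and has two parts. For $1\le d\le c\log N/\log\log N$, \bdd{} is NP-hard over fields of size $2^{\poly(N)}$. For $1\le d\le c\log N$ and fields of size $2^{N^{O(\log N)}}$, it has no $N^{O(\log N)}$-time algorithm unless NP has quasipolynomial-time algorithms. The following theorem contains both parts.

Throughout, parameters such as $d=d(N)$ are integers computable in time $\poly(N)$. Reductions are deterministic, polynomial-time and many-one.

\begin{theorem}\label{thm:main}
Fix $0<\eps<1$. For every $1\le d\le N^{1-\eps}$, \bdd{} is NP-hard for codes of length $N$ and dimension $K=N/2-d+1$ over fields of size $2^{\poly(N)}$. In particular, an $N^{O(\log N)}$-time algorithm for it would put NP in quasipolynomial time. The same statements hold for the equivalent Polynomial Reconstruction problem.
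\end{theorem}

We use the intermediate problem of \cite{GGG15,GGG18}. For a finite set $S\subseteq\F$ and $j\ge0$, its $j$-th \emph{moment} is $M_j(S)=\sum_{z\in S}z^j$. We take $0^0=1$, so $M_0(S)$ is $|S|$ viewed as an element of $\F$.

\begin{itemize}
\item[] {\bf Problem} \emph{Moments Subset Sum with $d$ moments} (\mss)
\item[] {\bf Input} A field $\F$, a set $A\subseteq\F$ of size $N$, a size $k$, and targets $B_1,\dots,B_d\in\F$
\item[] {\bf Goal} Determine whether some $k$-element set $S\subseteq A$ has $M_j(S)=B_j$ for $j=1,\dots,d$
\end{itemize}

\begin{theorem}\label{thm:mss}
Fix $0<\eps<1$. For every $1\le d\le N^{1-\eps}$ and $N/4\le k\le 3N/4$, \mss{} is NP-hard over fields of size $2^{\poly(N)}$ and characteristic greater than $N$.
\end{theorem}

Sections~\ref{sec:prelim}--\ref{sec:verify} prove these two theorems. Beyond textbook algebra and Bertrand's postulate, they use only the NP-hardness of Exact Cover and two standard algorithms for finite fields.

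The fields above are extension fields, which the reduction builds itself. The results of \cite{GGG18} also cover prime fields. Changing the gadget recovers that case too, and in polynomial time for logarithmic $d$.

\begin{theorem}\label{thm:prime}
There is an absolute constant $C$ with the following property. Fix $0<\eps<1$ and let $1\le d\le(1-\eps)\log_2N$. Then the conclusions of Theorems~\ref{thm:main} and~\ref{thm:mss} hold over $\F_p$, where $p$ is any prime with $2^{N^C}\le p\le 2^{\poly(N)}$ that is supplied to the reduction.
\end{theorem}

The prime-field argument of \cite{GGG18} also needs a prime of size $2^{\poly(N)}$. Such a prime can be given as advice, or found without error in expected polynomial time by sampling and testing \cite{AKS04}. Theorems~\ref{thm:main} and~\ref{thm:mss} need neither advice nor randomness.

\subsection{Proof Overview}

The reductions of \cite{GGG18} and \cite{WZ26} store a Subset Sum instance in the first moment. They then add elements that repair moments $2,\dots,d$, and must prove that these elements create no false solutions. We store the instance in the $d$-th moment, where nothing needs repair. The lower moments serve to enforce soundness.

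\paragraph{One number.} Given $a\ne0$, let $X$ and $Y$ be the root sets of $x^d-a$ and $x^d-2a$. One may picture two concentric regular $d$-gons. Their moments agree below order $d$ and differ by $da$ at order $d$. No other subset of $X\cup Y$ has these lower moments. So fixing the lower moments leaves exactly one binary choice: to add $da$ to the $d$-th moment, or not.

\paragraph{Many numbers.} We would like to fix the lower moments of each gadget separately, although we have only $d$ equations. Translation achieves this. If a set $T$ is moved to a center $c$, then
\[
M_j(c+T)=M_j(T)+j\,M_{j-1}(T)\,c+(\text{higher powers of }c).
\]
We center the $i$-th gadget at $t^{N+i}$, where $i\le N$ and $t$ behaves like an indeterminate. Higher powers of the centers have degree above $2N$. The coefficient of $t^{N+i}$ in the $j$-th equation therefore fixes the $(j-1)$-st moment of the $i$-th gadget alone.

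\subsection{Related Work}

Hardness was proved for $d=1$ in \cite{GV05}, with a simpler proof by Cheng and Murray \cite{CM07}, and for $d=2,3$ in \cite{GGG15}. The proof in \cite{GGG18} solves an inhomogeneous Prouhet-Tarry-Escott (PTE) system one degree at a time. It uses $\Theta(2^d)$ numbers per variable and bounds their magnitudes and denominators by induction. We keep from it the route through \mss{} and the idea of encoding a bit by two sets with matching moments. Franco Garrido and Chailloux \cite{FC26} pad that construction to reach vanishing rate.

The closest later work is by Wan and Zhang \cite{WZ26}. They treat $d=\lfloor N^\alpha\rfloor$ for rational $0<\alpha<1/2$, over extension fields. Their proof combines a moment-completion theorem based on the Weil bound, a pool of correcting elements, a quotient construction and a power condenser. None of these is needed here. Their fields have size $2^{o(N)}$, a feature we do not claim.

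Our gadgets are classical objects. Two split polynomials that differ by a constant form an \emph{ideal} PTE solution; see \cite{BI94}, and \cite{CMSV23} for finite fields. Subspace polynomials \cite{BKR10} and roots of unity \cite{KKH26} have been used in a similar spirit for list-size lower bounds. The gadget for prime fields is Prouhet's construction \cite{Pro51} with free step sizes, which also underlies the \textsc{AtomicSolver} of \cite{GGG18}. What we add is the use of the last moment, together with the separation of the gadgets by translation.

On the algorithmic side, recent work \cite{BCP26,Jer26} list-decodes Reed-Solomon codes over prime fields up to capacity. In particular, \cite{Jer26} handles $d\ge\gamma N$ in time $|\F|^{O_\gamma(1)}$ for each fixed $\gamma>0$.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $c+T=\{c+z:z\in T\}$. All fields have characteristic $0$ or greater than $d$.

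For a set $S$ of size $k$, write $P_S(x)=\prod_{z\in S}(x-z)=x^k+c_1x^{k-1}+\dots+c_k$. Newton's identities state that the moments $M_j=M_j(S)$ satisfy
\begin{equation}\label{eq:newton}
M_j+c_1M_{j-1}+\dots+c_{j-1}M_1+j\,c_j=0\qquad(1\le j\le k).
\end{equation}
For $j\le\min(d,k)$, the first $j$ identities can be solved successively for either family of unknowns. They thus give a bijection between tuples $(M_1,\dots,M_j)$ and tuples $(c_1,\dots,c_j)$, which sends zero to zero.

The next lemma is a version of a known reduction \cite{GV05,CM07,GGG15}.

\begin{lemma}\label{lem:bdd}
An instance of \mss{} with $N$ elements and size $d<k\le N$ reduces in polynomial time to an instance of \bdd{} over the same field, with length $N$ and dimension $K=k-d$.
\end{lemma}

\begin{proof}
Compute the tuple $(c_1,\dots,c_d)$ that corresponds to $(B_1,\dots,B_d)$ under \eqref{eq:newton}. Put
\[
f=x^k+c_1x^{k-1}+\dots+c_dx^{k-d},\qquad \mathcal D=A,\qquad y_\alpha=f(\alpha).
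\]
A $k$-element set $S\subseteq A$ has the target moments if and only if $\deg(f-P_S)<K$. On the other hand, if $\deg g<K$ then $f-g$ is monic of degree $k$. So $g$ agrees with $y$ in at least $k=K+d$ places if and only if $f-g=P_S$ for some $k$-element set $S\subseteq A$.
\end{proof}

The field $\F_{p^L}$ is represented by an irreducible polynomial of degree $L$ over $\F_p$.

\begin{fact}\label{fact:alg}
Given a prime $p$ and $L\ge1$, such a polynomial can be found deterministically in time $\poly(p,L)$ \cite{Sho90}. The roots in $\F_{p^L}$ of a degree-$d$ polynomial over $\F_{p^L}$ can be found deterministically in time $\poly(p,L,d)$ \cite{Ber70}.
\end{fact}

We reduce from \emph{Exact Cover}, which is NP-hard \cite{Kar72}. Given nonempty sets $C_1,\dots,C_n\subseteq[m]$, it asks whether there is $I\subseteq[n]$ such that the sets $C_i$, $i\in I$, partition $[m]$.

\section{Reduction from Exact Cover to \texorpdfstring{\mss}{MSS(d)}}\label{sec:reduction}

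Fix an Exact Cover instance and integers $N\ge m$, $d\ge1$ and $k$ with
\begin{equation}\label{eq:params}
nd\le k\le N-nd.
\end{equation}

\paragraph{The Subset Sum instance.} We begin with the usual encoding by incidence vectors (compare \cite{Kar72,GV05}). Let $p$ be a prime with $N<p\le2N$. By \eqref{eq:params}, $p>2nd$. Let $q=p^m$, let $\beta_1,\dots,\beta_m$ be a basis of $\F_q$ over $\F_p$, and put
\[
a_i=\sum_{v\in C_i}\beta_v\ne0,\qquad b=\sum_{v\in[m]}\beta_v .
\]
The coefficient of $\beta_v$ in $\sum_{i\in I}a_i$ counts the chosen sets that contain $v$, and this count is at most $n<p$. Hence
\begin{equation}\label{eq:cover}
\sum_{i\in I}a_i=b\quad\Longleftrightarrow\quad I\text{ is an exact cover.}
\end{equation}

\paragraph{The \mss{} instance.} We will use fields $\E\subseteq\F$, an element $t\in\F$, and $s\le N$ gadgets. The $i$-th \emph{gadget} is a finite set $G_i\subseteq\E$ with two subsets $X_i,Y_i$, possibly equal. Its \emph{weight} is $w_i=M_d(Y_i)-M_d(X_i)$. We require the following.

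\begin{enumerate}[{Property} (1):]
\item $|X_i|=|Y_i|$, and $M_j(X_i)=M_j(Y_i)$ for $0\le j<d$.
\item If $T\subseteq G_i$ and $M_j(T)=M_j(X_i)$ for $0\le j<d$, then $T=X_i$ or $T=Y_i$.
\item The powers $1,t,\dots,t^{2Nd}$ are linearly independent over $\E$.
\end{enumerate}

Given a target weight $W\in\E$, define
\begin{equation}\label{eq:instance}
A=\bigcup_{i\in[s]}(t^{N+i}+G_i),\qquad
S_0=\bigcup_{i\in[s]}(t^{N+i}+X_i),\qquad
B_j=\begin{cases}M_j(S_0)&1\le j<d,\\ M_d(S_0)+W&j=d.\end{cases}
\end{equation}
The unions are disjoint by Property (3). The instance consists of the set $A$, the size $|S_0|$, and the targets $B_1,\dots,B_d$.

\begin{lemma}\label{lem:gadgets}
There are fields $\F_q\subseteq\E\subseteq\F$ with $|\F|=2^{\poly(N)}$, an element $t$, and $s\le N$ gadgets satisfying Properties (1)--(3), such that
\[
\sum_i|G_i|=N,\qquad \sum_i|X_i|=k,\qquad w_i=da_i\ \ (i\le n),\qquad w_i=0\ \ (i>n).
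\]
The field $\F$, the element $t$, a basis $\beta_1,\dots,\beta_m$ and the gadgets are computable in time $\poly(N)$.
\end{lemma}

\begin{lemma}[Main]\label{lem:main}
For any fields $\E\subseteq\F$, element $t$ and $s\le N$ gadgets satisfying Properties (1)--(3), the instance \eqref{eq:instance} has a solution if and only if $\sum_{i\in I}w_i=W$ for some $I\subseteq[s]$.
\end{lemma}

We first deduce the theorems and then prove Lemma~\ref{lem:main}. Lemma~\ref{lem:gadgets} is proved in Sections~\ref{sec:construct} and~\ref{sec:verify}.

\begin{proof}[Proof of Theorems~\ref{thm:mss} and~\ref{thm:main}]
Take $N=(4mn)^{\lceil1/\eps\rceil}$. Then $N$ is even, $N\ge\max(m,4)$, and $nd\le nN^{1-\eps}\le N/4$. So \eqref{eq:params} holds whenever $N/4\le k\le3N/4$. Form \eqref{eq:instance} from the gadgets of Lemma~\ref{lem:gadgets}, with $W=db$. This takes polynomial time, and $|A|=N$, $|S_0|=k$. Since $d\neq0$ in $\F$, Lemma~\ref{lem:main} and \eqref{eq:cover} show that the instance has a solution exactly when an exact cover exists. This proves Theorem~\ref{thm:mss}.

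For Theorem~\ref{thm:main}, take $k=N/2+1$ and apply Lemma~\ref{lem:bdd}. The resulting code has length $N$ and dimension $N/2-d+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The subsets of $A$ are the sets $S=\bigcup_i(t^{N+i}+T_i)$ with $T_i\subseteq G_i$. For $j\in[d]$, the binomial theorem gives
\begin{equation}\label{eq:key}
M_j(S)-M_j(S_0)=\sum_{i=1}^{s}\sum_{h=0}^{j}\binom jh\bigl(M_{j-h}(T_i)-M_{j-h}(X_i)\bigr)\,t^{h(N+i)}.
\end{equation}

\emph{Completeness.} For $I\subseteq[s]$, let $S_I$ be the set with $T_i=Y_i$ for $i\in I$ and $T_i=X_i$ otherwise. By Property (1), $|S_I|=|S_0|$ and every term of \eqref{eq:key} with $j-h<d$ vanishes. So \eqref{eq:key} equals $0$ for $j<d$ and equals $\sum_{i\in I}w_i$ for $j=d$. Thus $S_I$ is a solution if and only if $\sum_{i\in I}w_i=W$.

\emph{Soundness.} It remains to show that every solution $S$ is one of the sets $S_I$. For a solution, the left side of \eqref{eq:key} is $0$ or $W$, so it lies in $\E$. The right side is a polynomial in $t$ over $\E$ of degree at most $2Nd$. By Property (3), its nonconstant coefficients vanish. The exponent $h(N+i)$ is $0$ when $h=0$, lies in $(N,2N]$ when $h=1$, and exceeds $2N$ when $h\ge2$. The coefficient of $t^{N+i}$ is therefore
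\[
j\,\bigl(M_{j-1}(T_i)-M_{j-1}(X_i)\bigr).
\]
As $j\ne0$ in $\F$, we get $M_{j-1}(T_i)=M_{j-1}(X_i)$ for all $j\in[d]$. By Property (2), each $T_i$ is $X_i$ or $Y_i$.
\end{proof}

\subsection{Constructing the fields and the sets \texorpdfstring{$X_i$, $Y_i$}{Xi, Yi}}\label{sec:construct}

Let $r=d\,\varphi(d)$, where $\varphi$ is Euler's function. By Fact~\ref{fact:alg}, construct the extension $\F=\F_p(t)$ of degree $mr(2Nd+1)$ over $\F_p$. It has size $2^{\poly(N)}$ and contains the subfields
\[
\F_q\ \subseteq\ \E:=\F_{q^r}\ \subseteq\ \F .
\]
The subfield $\F_q$ is the kernel of the $\F_p$-linear map $z\mapsto z^q-z$, so linear algebra gives a basis $\beta_1,\dots,\beta_m$. For $i\in[n]$, use Fact~\ref{fact:alg} to compute
\[
X_i=\{z\in\F:z^d=a_i\},\qquad Y_i=\{z\in\F:z^d=2a_i\},\qquad G_i=X_i\cup Y_i .
\]
Finally, add $N-2nd$ padding gadgets with $G_i=\{0\}$. In $k-nd$ of them put $X_i=Y_i=\{0\}$, and in the other $N-k-nd$ put $X_i=Y_i=\emptyset$. Both counts are nonnegative by \eqref{eq:params}. Since $p\le2N$, all of this takes time $\poly(N)$.

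\section{Verifying Properties (1), (2), (3)}\label{sec:verify}

\begin{proof}[Proof of Lemma~\ref{lem:gadgets}]
We first check that every $a\in\F_q^*$ has $d$ distinct $d$-th roots in $\E$. Since $q^{\varphi(d)}\equiv1\pmod d$, the sum $1+q+\dots+q^{r-1}$ consists of $d$ blocks that are congruent modulo $d$, so it is divisible by $d$. Hence $d(q-1)$ divides $q^r-1$, and the cyclic group $\E^*$ has an element $\gamma$ of order $d(q-1)$. Then $\gamma^d$ generates $\F_q^*$ and $\gamma^{q-1}$ is a primitive $d$-th root of unity, which proves the claim.

For $i\le n$, the elements $a_i$ and $2a_i$ are distinct and nonzero. So $X_i$ and $Y_i$ are disjoint $d$-element subsets of $\E$. With the padding, this gives $\sum_i|G_i|=N$, $\sum_i|X_i|=k$ and $s\le N$. The padding gadgets have weight $0$ and satisfy Properties (1) and (2), because $M_0$ distinguishes $\emptyset$ from $\{0\}$. Now let $i\le n$.

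\emph{Property (1).} We have $P_{X_i}=x^d-a_i$ and $P_{Y_i}=x^d-2a_i$. By \eqref{eq:newton}, both sets have $M_1=\dots=M_{d-1}=0$, while $M_d(X_i)=da_i$ and $M_d(Y_i)=2da_i$. In particular $w_i=da_i$.

\emph{Property (2).} Suppose $T\subseteq G_i$ has $M_0(T)=d$ and $M_1(T)=\dots=M_{d-1}(T)=0$. As $|T|\le2d<p$, we get $|T|=d$. By \eqref{eq:newton}, $P_T=x^d-c$ for some $c$. All elements of $T$ thus have the same $d$-th power, so $T=X_i$ or $T=Y_i$.

\emph{Property (3).} The field $\F=\E(t)$ has degree $2Nd+1$ over $\E$.
\end{proof}

This completes the proof of Theorems~\ref{thm:main} and~\ref{thm:mss}.

\section{Reduction from Exact Cover to \texorpdfstring{\mss{} over $\F_p$}{MSS(d) over prime fields}}\label{sec:prime}

A prime field need not contain the roots used above. For Theorem~\ref{thm:prime} we therefore apply Lemma~\ref{lem:main} to a larger gadget with integer coefficients, and then specialize. Let $u,t$ be indeterminates, $\E=\Q(u)$ and $\F=\Q(u,t)$. Property (3) is immediate.

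\begin{lemma}\label{lem:cube}
Let $a$ be a positive integer. Put $\sigma_1=au$ and $\sigma_\ell=u^{2^{\ell-1}}$ for $2\le\ell\le d$, and let $z_I=\sum_{\ell\in I}\sigma_\ell$ for $I\subseteq[d]$. The gadget
\[
G=\{z_I:I\subseteq[d]\},\qquad Y=\{z_I:d-|I|\text{ is even}\},\qquad X=G\setminus Y
\]
has $|X|=|Y|=2^{d-1}$, satisfies Properties (1) and (2), and has weight $d!\,u^{2^d-1}a$.
\end{lemma}

\begin{proof}
The $z_I$ are distinct, which gives the sizes. Expanding $z_I^j$, we find
\[
M_j(Y)-M_j(X)=\sum_{\ell_1,\dots,\ell_j\in[d]}\sigma_{\ell_1}\cdots\sigma_{\ell_j}\sum_{I\supseteq\{\ell_1,\dots,\ell_j\}}(-1)^{d-|I|}.
\]
The inner sum is $1$ if $\{\ell_1,\dots,\ell_j\}=[d]$ and is $0$ otherwise. This gives Property (1) and the weight $d!\,\sigma_1\cdots\sigma_d$. (This identity is also used in \cite{GGG18}.)

For Property (2), take $T\subseteq G$ and $J\subsetneq[d]$. Put $j=|J|$ and $e=\sum_{\ell\in J}2^{\ell-1}$. Up to order, the binary expansion is the only way to write $e$ as a sum of $j$ powers of two. Indeed, repeatedly merging equal summands would otherwise produce a binary expansion with fewer than $j$ ones. So the coefficient of $u^e$ in $M_j(T)$ is
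\[
\#\{I\supseteq J:z_I\in T\}
\]
times a nonzero constant, namely $j!\,a$ if $1\in J$ and $j!$ otherwise. Hence $M_0(T),\dots,M_{d-1}(T)$ determine these counts for all $J\subsetneq[d]$. Once we also know whether $z_{[d]}\in T$, downward induction on $|J|$ determines whether each $z_J$ lies in $T$. So at most two subsets of $G$ have the lower moments of $X$, and $X$ and $Y$ are two such subsets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Define $a_i$ and $b$ as in Section~\ref{sec:reduction}, with the integer $(n+1)^v$ in place of $\beta_v$. No carries occur in base $n+1$, so \eqref{eq:cover} still holds. Take $N=(4mn)^{\lceil1/\eps\rceil}$ again, so that $n2^d\le N/4$. Use the gadget of Lemma~\ref{lem:cube} for each $a_i$. Add $k-n2^{d-1}$ padding gadgets with $X_i=Y_i=\{0\}$ and $N-k-n2^{d-1}$ with $X_i=Y_i=\emptyset$, and set $W=d!\,u^{2^d-1}b$. By Lemma~\ref{lem:main}, the instance \eqref{eq:instance} has a solution exactly when an exact cover exists. It has $|A|=N$ and $|S_0|=k$, and all its entries lie in $\Z[u,t]$.

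A ring homomorphism $\Z[u,t]\to\F_p$ preserves $|A|$ and the set of solutions, provided it kills no nonzero polynomial of the form
\[
z-z'\quad(z,z'\in A)\qquad\text{or}\qquad M_j(S)-B_j\quad(S\subseteq A,\ j\in[d]).
\]
Each such polynomial has degree less than $D=d2^d$ in $u$ and at most $2Nd$ in $t$. The coefficients of an element of $A$ are nonnegative and sum to at most $b+d$, and $d!\,b\le(b+d)^d$. So in each such polynomial the absolute values of the coefficients sum to less than $H=(N+2)(b+d)^d$.

Substitute $u=H$ and $t=H^D$. Distinct monomials become distinct powers of $H$. A nonzero polynomial from our list takes a nonzero value, since its lowest nonzero coefficient is not divisible by $H$. This value is less than $H^{D(2Nd+1)}$ in absolute value. As $m,n,2^d\le N$, that bound is at most $2^{N^C}$ for an absolute constant $C$. The value therefore remains nonzero modulo any prime $p\ge2^{N^C}$.

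We obtain an equivalent instance of \mss{} over $\F_p$ in time $\poly(N,\log p)$. Taking $k=N/2+1$ and applying Lemma~\ref{lem:bdd} gives the statement for \bdd.
\end{proof}

\section{Conclusion}

The reduction avoids the inhomogeneous PTE problem posed in \cite{GGG18}; it does not solve it. Lemma~\ref{lem:main} needs only homogeneous PTE pairs with prescribed weights and Property (2). Over suitable finite fields these have $2d$ elements, whereas our integer gadget has $2^d$. It would be interesting to find a smaller integer gadget. The method also relies on an element $t$ of large degree, so it leaves open the hardness of decoding over fields of polynomial size.

\begin{thebibliography}{CMSV23}

\bibitem[AKS04]{AKS04} M.~Agrawal, N.~Kayal and N.~Saxena. PRIMES is in P. \emph{Ann. of Math.} 160 (2004), 781--793.

\bibitem[BCP+26]{BCP26} J.~Brakensiek, Y.~Chen, A.~Putterman, Z.~Zhang and K.~Z.~Zheng. Algorithmic list decoding of Reed-Solomon codes up to capacity. arXiv:2609.08005, 2026.

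\bibitem[Ber70]{Ber70} E.~R.~Berlekamp. Factoring polynomials over large finite fields. \emph{Math. Comp.} 24 (1970), 713--735.

\bibitem[BI94]{BI94} P.~Borwein and C.~Ingalls. The Prouhet-Tarry-Escott problem revisited. \emph{Enseign. Math.} 40 (1994), 3--27.

\bibitem[BKR10]{BKR10} E.~Ben-Sasson, S.~Kopparty and J.~Radhakrishnan. Subspace polynomials and limits to list decoding of Reed-Solomon codes. \emph{IEEE Trans. Inf. Theory} 56 (2010), 113--120.

\bibitem[CM07]{CM07} Q.~Cheng and E.~Murray. On deciding deep holes of Reed-Solomon codes. In \emph{Proc. TAMC}, 2007. arXiv:cs/0509065.

\bibitem[CMSV23]{CMSV23} D.~Coppersmith, M.~J.~Mossinghoff, D.~Scheinerman and J.~M.~VanderKam. Ideal solutions in the Prouhet-Tarry-Escott problem. arXiv:2304.11254, 2023.

\bibitem[FC26]{FC26} M.~I.~Franco Garrido and A.~Chailloux. Regev's reduction as a candidate quantum algorithm for the discrete logarithm problem in finite abelian groups. arXiv:2605.03972, 2026.

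\bibitem[GGG15]{GGG15} V.~Gandikota, B.~Ghazi and E.~Grigorescu. On the NP-hardness of bounded distance decoding of Reed-Solomon codes. In \emph{Proc. IEEE ISIT}, 2015.

\bibitem[GGG18]{GGG18} V.~Gandikota, B.~Ghazi and E.~Grigorescu. NP-hardness of Reed-Solomon decoding, and the Prouhet-Tarry-Escott problem. \emph{SIAM J. Comput.} 47 (2018), 1547--1584. We refer to the version arXiv:1611.03069, 2016.

\bibitem[GS99]{GS99} V.~Guruswami and M.~Sudan. Improved decoding of Reed-Solomon and algebraic-geometry codes. \emph{IEEE Trans. Inf. Theory} 45 (1999), 1757--1767.

\bibitem[GV05]{GV05} V.~Guruswami and A.~Vardy. Maximum-likelihood decoding of Reed-Solomon codes is NP-hard. \emph{IEEE Trans. Inf. Theory} 51 (2005), 2249--2256.

\bibitem[Jer26]{Jer26} F.~G.~Jeronimo. Algorithmic list decoding at capacity and optimal proximity gaps for Reed-Solomon codes. arXiv:2609.05870, 2026.

\bibitem[Kar72]{Kar72} R.~M.~Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, Plenum, 1972, 85--103.

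\bibitem[KKH26]{KKH26} D.~Krachun, S.~Kazanin and U.~Hab\"ock. Failure of proximity gaps close to capacity. IACR ePrint 2026/782.

\bibitem[Pro51]{Pro51} E.~Prouhet. M\'emoire sur quelques relations entre les puissances des nombres. \emph{C. R. Acad. Sci. Paris} 33 (1851), 225.

\bibitem[Sho90]{Sho90} V.~Shoup. New algorithms for finding irreducible polynomials over finite fields. \emph{Math. Comp.} 54 (1990), 435--447.

\bibitem[WZ26]{WZ26} D.~Wan and J.~Zhang. NP-hardness of bounded distance decoding for Reed-Solomon codes. arXiv:2609.29120, 2026.

\end{thebibliography}
\end{document}
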